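\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cstarlattice}{\textup{C$^*$-Lat}}

\begin{document}

\title{A short proof of the C*-cover lattice dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give a short proof of the theorem of Humeniuk, Ramsey and Scherer that an operator algebra has either one C*-cover or at least continuum many, and that a separable one has at most continuum many. The proof combines Arveson's dilation theorem with a convex combination of two unitarily equivalent representations. It does not use maximal dilations, the C*-envelope, the Shilov ideal, the maximal C*-cover, or complex analysis.
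\end{abstract}

\maketitle

\section{Introduction}

If an operator algebra can generate two different C*-algebras, why must it generate continuum many? Does one need noncommutative boundary theory to see this?

The C*-algebras in question are the \textit{C*-covers} of an operator algebra $A$, that is, those generated by completely isometric copies of $A$. Up to equivalence they form a complete lattice $\cstarlattice(A)$, see \cite{Hamidi, Thompson, HumRam}. Humeniuk, Ramsey and Scherer showed that this lattice can be a single point even when $A$ is non-selfadjoint \cite[Theorem 3.12]{HRS}, and they determined its possible sizes \cite[Theorems 5.4 and 5.6]{HRS}. Our purpose is to give a simpler proof of the latter result. Throughout, $\mathfrak{c}$ is the cardinality of $\mathbb{R}$.
\vskip 6 pt
\noindent {\bf Theorem \ref{thm:main}.} \textit{For every operator algebra $A$, either $|\cstarlattice(A)|=1$ or $|\cstarlattice(A)|\ge\mathfrak{c}$. If $A$ is separable, then $|\cstarlattice(A)|$ equals $1$ or $\mathfrak{c}$.}
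\vskip 6 pt
The proof in \cite{HRS}, which is the only earlier one that we know, starts with a nonzero element $x$ of the Shilov ideal in the maximal C*-cover $C^*_{\max}(A)$. The Dritschel--McCullough theorem \cite{DriMcc} provides a maximal dilation of the embedding of $A$ into $C^*_{\max}(A)$, and this dilation annihilates $x$ because it factors through the C*-envelope. It is put in $3\times 3$ triangular form by Sarason's lemma \cite{Sarason} and deformed to its diagonal by a lemma of Katsnelson \cite{Katsnelson}, which rests on the maximum modulus principle. An approximation argument shows that the norm of the image of $x$ varies continuously, and the intermediate value theorem applies. The upper bound comes from identifying C*-covers with certain ideals of $C^*_{\max}(A)$.

We owe to \cite{HRS} the plan of dilating, shrinking off-diagonal entries, and taking intermediate values of a norm. The simplification comes from two observations. First, nothing has to be annihilated. Two inequivalent covers already give different norms to some $*$-polynomial, and it suffices to dilate the cover with the larger norm to \emph{any} $*$-representation of the other one. Arveson's 1969 dilation theorem does this. So the boundary theory disappears, continuity becomes the continuity of a polynomial, and the same norms give the upper bound. Second, if one invariant subspace is treated at a time, then the deformation is a line segment between two unitarily equivalent representations, and it is completely contractive by the triangle inequality.

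Section \ref{Section:Background} fixes notation and states Arveson's theorem. Apart from basic facts about C*-algebras, it is the only result that we quote in the unital case. For non-unital algebras we also quote Meyer's theorem on adjoining a unit. Section \ref{Section:Cardinality} contains the proof.

\section{Background}\label{Section:Background}

\subsection{C*-covers}

An \textit{operator algebra} $A$ is a norm-closed subalgebra of the bounded operators on a Hilbert space. A \textit{representation} of $A$ is a completely contractive homomorphism $\rho:A\to\B(H)$. If $A$ is unital, meaning that it has an identity of norm one, then we take all representations to be unital. Every construction below respects this convention.

A \textit{C*-cover} of $A$ is a pair $(\A,j)$, where $j$ is a completely isometric homomorphism of $A$ into a C*-algebra $\A=C^*(j(A))$. By letting $\A$ act faithfully and non-degenerately on a Hilbert space, we regard a cover simply as a completely isometric representation $j$. We write $j_1\preceq j_2$ if some $*$-homomorphism $\Phi:C^*(j_2(A))\to C^*(j_1(A))$ satisfies $\Phi j_2=j_1$. Two covers are \textit{equivalent} if $j_1\preceq j_2$ and $j_2\preceq j_1$, and $\cstarlattice(A)$ is the set of equivalence classes.

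A \textit{$*$-polynomial} $p$ is a formal linear combination of nonempty words in the letters $a$ and $a^*$, for $a\in A$. Given a representation $\rho$, let $p(\rho)$ be the operator obtained by substituting $\rho(a)$ for $a$ and $\rho(a)^*$ for $a^*$. Note that $p(\rho_1\oplus\rho_2)=p(\rho_1)\oplus p(\rho_2)$. The following fact is standard.

\begin{lemma}\label{lem:norms}
Two C*-covers satisfy $j_1\preceq j_2$ if and only if $\|p(j_1)\|\le\|p(j_2)\|$ for every $*$-polynomial $p$.
\end{lemma}

\begin{proof}
A $*$-homomorphism $\Phi$ with $\Phi j_2=j_1$ is contractive and sends $p(j_2)$ to $p(j_1)$. Conversely, the inequalities make $p(j_2)\mapsto p(j_1)$ a well-defined contractive $*$-homomorphism on a dense $*$-subalgebra of $C^*(j_2(A))$, and it extends by continuity.
\end{proof}

\subsection{Dilations}

We use Arveson's dilation theorem \cite{Arv} in the following form.

\begin{theorem}[Arveson]\label{thm:arveson}
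Let $j$ be a C*-cover of $A$ and let $\rho:A\to\B(H)$ be a representation. Then there are a Hilbert space $K\supseteq H$ and a $*$-homomorphism $\pi:C^*(j(A))\to\B(K)$, unital if $A$ is, such that
\[
\rho(a)=P_H\,\pi(j(a))|_H\qquad (a\in A).
\]
\end{theorem}

For unital $A$ this is \cite[Corollary 7.7]{Paulsen} applied to $\rho j^{-1}$, and it amounts to Arveson's extension theorem followed by Stinespring's theorem. If $A$ is not unital, then $I\notin j(A)$, and Meyer's theorem (\cite{Meyer}, see also \cite[Theorem 2.1.13]{BleLeM}) says that $j(a)+\lambda I\mapsto\rho(a)+\lambda I$ is completely contractive on $j(A)+\mathbb{C}I$. One applies the unital case to this homomorphism.

\section{Cardinality of the C*-cover lattice}\label{Section:Cardinality}

Let $\tau$ be a representation of $A$ with a closed invariant subspace $M$. With respect to $M\oplus M^\perp$, write
\[
\tau=\begin{pmatrix}\alpha&\delta\\0&\beta\end{pmatrix}
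\qquad\text{and set}\qquad
\tau_t=\begin{pmatrix}\alpha&t\delta\\0&\beta\end{pmatrix}\quad (0\le t\le1).
\]
We call the representations $\alpha$ and $\beta$ \textit{corners} of $\tau$. The next lemma is a special case of Katsnelson's lemma \cite[Lemma 5.1]{HRS}. In this case the familiar trick of averaging over diagonal unitaries (see \cite{Bhatia}) proves it.

\begin{lemma}\label{lem:segment}
Each $\tau_t$ is a representation of $A$.
\end{lemma}

\begin{proof}
The identity $\delta(ab)=\alpha(a)\delta(b)+\delta(a)\beta(b)$ persists when $\delta$ is replaced by $t\delta$, so $\tau_t$ is multiplicative. It is completely contractive because
\[
\tau_t=\tfrac{1+t}{2}\,\tau+\tfrac{1-t}{2}\,U\tau U,\qquad\text{where } U=I_M\oplus(-I_{M^\perp}).\qedhere
\]
\end{proof}

\begin{example}
Let $\tau$ be the identity representation of the upper triangular $2\times2$ matrices, let $M=\mathbb{C}\oplus0$, and let $p=e_{11}-e_{12}e_{12}^*$, where the $e_{kl}$ are the matrix units. Then $\|p(\tau\oplus\tau_t)\|=1-t^2$, so the covers $\tau\oplus\tau_t$ are pairwise inequivalent.
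\end{example}

The same phenomenon occurs in every operator algebra.

\begin{theorem}\label{thm:values}
Let $j$ be a C*-cover of $A$, let $\rho:A\to\B(H)$ be a representation, and let $p$ be a $*$-polynomial. If $\|p(j)\|<c<\|p(\rho)\|$, then $\|p(\tau)\|=c$ for some representation $\tau$ of $A$.
\end{theorem}

\begin{proof}
Suppose not, and call a representation $\tau$ \textit{small} if $\|p(\tau)\|<c$.

\textit{Corners of a small representation $\tau$ are small.} Indeed, $p(\tau_t)$ is a polynomial in $t$ with operator coefficients, so $\|p(\tau_t)\|$ is continuous on $[0,1]$. It is less than $c$ at $t=1$, and by Lemma \ref{lem:segment} it never equals $c$. Hence $\tau_0=\alpha\oplus\beta$ is small, and so are $\alpha$ and $\beta$.

\textit{The representation $\rho$ is a corner of a corner of a small representation.} Take $\pi$ from Theorem \ref{thm:arveson} and put $\sigma=\pi j$. Then $\sigma$ is small, since $\|p(\sigma)\|=\|\pi(p(j))\|\le\|p(j)\|$. Following Sarason \cite{Sarason}, let $L$ be the closed span of $H$ and $\sigma(A)H$. This subspace is invariant, so $\sigma|_L$ is a corner of $\sigma$. Moreover,
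\[
P_H\sigma(a)x=\rho(a)P_Hx\qquad(a\in A,\ x\in L).
\]
This is clear for $x\in H$, and for $x=\sigma(b)h$ with $h\in H$ both sides equal $\rho(ab)h$. Thus $L\ominus H$ is invariant, and $\rho$ is the corner of $\sigma|_L$ on its complement $H$.

It follows that $\rho$ is small, which contradicts $c<\|p(\rho)\|$.
\end{proof}

Both halves of the dichotomy now come from comparing norms.

\begin{theorem}\label{thm:main}
For every operator algebra $A$, either $|\cstarlattice(A)|=1$ or $|\cstarlattice(A)|\ge\mathfrak{c}$. If $A$ is separable, then $|\cstarlattice(A)|$ equals $1$ or $\mathfrak{c}$.
\end{theorem}

\begin{proof}
If there is more than one class, then there are covers $j$ and $k$ with $k\not\preceq j$, and Lemma \ref{lem:norms} gives a $*$-polynomial with $\|p(j)\|<\|p(k)\|$. For each $c$ strictly between these numbers, Theorem \ref{thm:values} gives a representation $\tau^{(c)}$ with $\|p(\tau^{(c)})\|=c$. Then $j\oplus\tau^{(c)}$ is completely isometric, and $\|p(j\oplus\tau^{(c)})\|=c$. By Lemma \ref{lem:norms}, these $\mathfrak{c}$ covers are pairwise inequivalent.

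Now let $D$ be a countable dense subset of $A$, and let $\mathcal{Q}$ be the countable set of $*$-polynomials with letters from $D$ and coefficients in $\mathbb{Q}+i\mathbb{Q}$. Given any $p$, approximating its finitely many letters and coefficients yields $q_n\in\mathcal{Q}$ such that $q_n(j)\to p(j)$ in norm for every cover $j$. By Lemma \ref{lem:norms}, the class of $j$ is therefore determined by $(\|q(j)\|)_{q\in\mathcal{Q}}$. Hence $|\cstarlattice(A)|\le|\mathbb{R}^{\mathcal{Q}}|=\mathfrak{c}$.
\end{proof}

We close with a by-product, which could also be extracted from the paths constructed in \cite[Remark 5.5]{HRS}. It complements the study of immediate successors of the C*-envelope in \cite[Section 6]{HRS}.

\begin{corollary}
Above every non-maximal element of $\cstarlattice(A)$ there is a chain order isomorphic to $\mathbb{R}$. In particular, the maximal C*-cover has no immediate predecessor.
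\end{corollary}

\begin{proof}
If $j$ is not maximal, then some cover $k$ satisfies $k\not\preceq j$. With the notation of the previous proof, set
\[
j_c=j\oplus\bigoplus_{\|p(j)\|<s\le c}\tau^{(s)}\qquad(\|p(j)\|<c<\|p(k)\|).
\]
These covers dominate $j$ and increase with $c$, and both relations are strict because $\|p(j_c)\|=c$.
\end{proof}

\end{document}
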